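\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\KP}{\mathbb{KP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mj}{\mathfrak{j}}
\newcommand{\mt}{\mathfrak{t}}
\renewcommand{\mp}{\mathfrak{p}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tx}{\tilde{x}}
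\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Almost-positive curvature from positive triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr and Tapp classified the positive triples $H\subset K\subset G$, for which $G/H$ is known to admit quasi-positive curvature. We prove that all of these spaces admit almost-positive curvature. When $K$ is transitive on the tangent directions of $G/K$, we also weaken the positive triple condition to the existence of a fat vector, which is necessary for the metrics in question. This yields almost-positive curvature on $G_2/SO(3)$ and on the spaces of oriented geodesics of $\HP^2$ and $\OP^2$, and quasi-positive curvature on $SU(4)/(SO(3)\times U(1))$. The same method gives almost-positive curvature on every Bazaikin space and on every generalized Eschenburg space of dimension at least $11$.
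\end{abstract}

\maketitle

\section{Introduction}

Two conditions lie naturally between nonnegative and positive sectional curvature. A nonnegatively curved manifold has \emph{quasi-positive curvature} if there is a point at which all planes are positively curved, and \emph{almost-positive curvature} if such points are dense. Wilking~\cite{Wi} constructed infinite families with the stronger property. Tapp~\cite{T1} showed that the same kind of metric has the weaker property on a larger class of homogeneous bundles, which Kerr and Tapp~\cite{KT} then classified.

Throughout, $H\subset K\subset G$ are compact connected Lie groups with Lie algebras $\mh\subsetneq\mk\subsetneq\mg$. We fix a bi-invariant metric on $G$, let $\mm=\mk\ominus\mh$ and $\mp=\mg\ominus\mk$ be the orthogonal complements, and write orthogonal projections as superscripts.

\begin{definition}
Following~\cite{KT}, the triple is \emph{positive} if
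\begin{enumerate}
\item[(i)] commuting vectors in $\mp$ are linearly dependent;
\item[(ii)] commuting vectors in $\mm$ are linearly dependent;
\item[(iii)] for some $A\in\mg$, we have $[Z^\mm,[A,W]^\mk]\neq0$ whenever $Z\in\mm\oplus\mp$ and $W\in\mp$ are linearly independent and commute.
\end{enumerate}
A vector $A\in\mp$ is \emph{fat} if $[X,A]\neq0$ for all nonzero $X\in\mm$. We call the triple \emph{isotropic} if $K$ is transitive on the unit sphere of $\mp$.
\end{definition}

A positive triple gives $G/H$ a metric of quasi-positive curvature~\cite{T1}. That metric can have zero-curvature planes over a nonempty open set~\cite{De,DW}. We show that a different metric always does better.

\begin{theorem}\label{T:pos}
If $H\subset K\subset G$ is a positive triple, then $G/H$ admits almost-positive curvature.
\end{theorem}

To our knowledge this is new for $T^1\CP^n$ ($n\geq3$), $T^1\HP^n$ ($n\geq2$) and $T^1\OP^2$, for the $S^{4n-1}$- and $\CP^{2n-1}$-bundles over $\HP^n$ ($n\geq 3$) that appear in~\cite{KT}, and for the $B^7$-bundle over $\HP^2$ found there.

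Our metrics, called \emph{chain metrics}, are further Cheeger deformations of Wilking's metric along a chain of subgroups of $K$. For them, conditions (ii) and (iii) ask for more than is needed.

\begin{theorem}\label{T:fat}
Let $H\subset K\subset G$ be an isotropic triple.
\begin{enumerate}
\item[(a)] If it has a fat vector, then $G/H$ admits quasi-positive curvature. Moreover, $G/H$ admits almost-positive curvature, except possibly when the triple is $so(3)\oplus u(1)\subset u(3)\subset su(4)$ up to a common ideal.
\item[(b)] If it has no fat vector, then each of its chain metrics has a zero-curvature plane at every point of $G/H$.
\end{enumerate}
\end{theorem}

In part (a) we sometimes replace $K$ by a conjugate that still contains $H$. Part (b) holds without the isotropy hypothesis.

\begin{cor}\label{C:new}
The spaces $G/H$ given by the following triples admit almost-positive curvature:
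\begin{enumerate}
\item $SO(3)\subset SU(3)\subset G_2$,
\item $Sp(1)\times U(2)\subset Sp(1)\times Sp(2)\subset Sp(3)$,
\item $Spin(7)\cdot SO(2)\subset Spin(9)\subset F_4$.
\end{enumerate}
The space $SU(4)/(SO(3)\times U(1))$ admits quasi-positive curvature.
\end{cor}

These spaces have dimensions $11$, $14$, $30$ and $11$. The second and third are the spaces of oriented geodesics of $\HP^2$ and $\OP^2$. Each of the four has a fiber $K/H$ that is a symmetric space of rank two, so (ii) fails, and we know of no earlier quasi-positively curved metric on any of them.

The method also applies to the two classical families of biquotients that are modeled on these triples.

\begin{theorem}\label{T:biq}
Every Bazaikin space, and every generalized Eschenburg space of dimension at least $11$, admits almost-positive curvature.
\end{theorem}

The idea is to count the zero-curvature planes of Wilking's metric instead of excluding them. At a generic point they form a family of small dimension. Along a $K$-orbit this family is transported rigidly, while a given plane survives the further deformations only on a subset of the orbit of larger codimension.

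We do not decide whether $SU(4)/(SO(3)\times U(1))$, or every $7$-dimensional Eschenburg space, admits almost-positive curvature. We also do not classify the non-isotropic triples with quasi-positively curved chain metrics.

Section 2 reviews earlier work. Section 3 introduces chain metrics and proves the codimension estimate. Section 4 applies it to a list of model triples. In Section 5 we reduce all isotropic triples with a fat vector to this list, which proves Theorems~\ref{T:pos} and~\ref{T:fat} and Corollary~\ref{C:new}. Section 6 proves Theorem~\ref{T:biq}.

\section{Previously known examples of almost-positive curvature}

Among the spaces coming from positive triples, Wilking~\cite{Wi} treated the projective tangent bundles of the projective spaces, and the lens space bundles
\[
U(n+1)/\{\diag(z^k,z^l,A)\mid z\in U(1),\ A\in U(n-1)\}
\]
with $kl<0$. DeVito and Nance~\cite{DN} treated $G_2/U(2)$. DeVito~\cite{De} treated $Sp(3)/Sp(1)^2$ and two of its circle quotients, and proved that Tapp's metric on $Sp(n+1)/(Sp(1)\times Sp(n-1))$ is not almost-positively curved for $n\geq3$. Some members of the list admit positive curvature. These include the homogeneous examples of~\cite{Be,Wa,AW} and, by a recent preprint~\cite{GFL} following the work of Brendle and Hung~\cite{BH}, the space $T^1S^3=S^2\times S^3$.

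Kerin~\cite{K1} put quasi-positive curvature on all generalized Eschenburg spaces; see also~\cite{DW}. DeVito and West~\cite{DW} determined which of those of cohomogeneity two are almost-positively curved in Wilking's metric. Infinitely many are, but the lens space bundles with $kl\geq 0$, including $T^1\CP^n$, are not. DeVito and Sherman~\cite{DS} proved that all Bazaikin spaces admit quasi-positive curvature. They also showed that just one of the standard metrics, found by Kerin~\cite{K2}, is almost-positively curved without being positively curved. DeVito and Flores~\cite{DF} found open sets of points with zero-curvature planes for Wilking's metric on Bazaikin spaces of cohomogeneity two.

The deformation that we iterate is Cheeger's~\cite{Ch}, and using it on both sides of $G$ amounts to Wilking's doubling construction~\cite{Wi}. Two-step deformations were used for almost-positive curvature in~\cite{EK,K1}. Our additions are the use of a full flag of subgroups, the estimate of Lemma~\ref{L:chain}, and the dimension counts to which it is applied.

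\section{Preliminary results}

We call a subspace of $\mg$ \emph{abelian} if any two of its elements commute, and a \emph{plane} if it is two-dimensional. All sets whose dimensions we estimate are semialgebraic. We use the usual rules for the fibers of semialgebraic maps~\cite[Section 9.3]{BCR}. In particular, almost every fiber of a map $\Omega\to N$ to a manifold has dimension at most $\dim\Omega-\dim N$.

\begin{definition}
Let $K=L_0\supset L_1\supset\dots\supset L_r$ be closed subgroups. Give $L_r\times\dots\times L_0\times G\times K$ the product bi-invariant metric. The multiplication map $(l_r,\dots,l_0,g,k)\mapsto l_r\cdots l_0gk$ is the quotient by a free isometric action. The metric it induces on $G$, or on an isometric quotient of $G$, is a \emph{chain metric}.
\end{definition}

Chain metrics are nonnegatively curved, and $r=0$ gives Wilking's metric. Identify covectors at $g$ with elements $Z\in\mg$ by left translation. The pullback of $Z$ to the point $(e,\dots,e,g,e)$ is
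\begin{equation}\label{E:lift}
\big((\Ad_gZ)^{\ml_r},\dots,(\Ad_gZ)^{\ml_0},\,Z,\,Z^\mk\big),
\end{equation}
and the dual metric on $G$ is the squared length of this vector. So right translations by $K$ are isometries, as are left translations by the elements of $K$ that normalize every $L_j$.

\begin{lem}\label{L:zero}
A chain metric on $G/H$ has a zero-curvature plane at $gH$ if and only if there is a plane $\ma\subset\mh^\perp$ such that $\ma$, $\ma^\mk$ and all of the $(\Ad_g\ma)^{\ml_j}$ are abelian.

The same holds on a manifold obtained by further dividing by an isometric circle action $g\mapsto\exp(tP)g\exp(-tQ)$, with the additional requirement
\begin{equation}\label{E:hor}
\lb\Ad_gZ,P\rb=\lb Z,Q\rb\quad\text{for all }Z\in\ma.
\end{equation}
\end{lem}

\begin{proof}
The horizontal vectors of the submersion from the product group are the vectors \eqref{E:lift} for which $Z$ annihilates the orbit directions. That means $Z\perp\mh$, together with \eqref{E:hor} in the second case. A plane in the product group has zero curvature exactly when it is abelian. One implication is now O'Neill's formula. The other is Tapp's theorem~\cite{T2} that a Riemannian submersion from a compact Lie group with a bi-invariant metric sends horizontal zero-curvature planes to zero-curvature planes.
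\end{proof}

Let $o=eK\in G/K$ and $x=g^{-1}o$. The isotropy algebra of $x$ is $\mk_x=\Ad_{g^{-1}}\mk$, and we put $\mp_x=\mg\ominus\mk_x$. Every plane as in Lemma~\ref{L:zero} belongs to
\[
\F_x=\{\text{planes }\ma\subset\mh^\perp\mid \ma,\ \ma^{\mk}\text{ and }\ma^{\mk_x}\text{ are abelian}\}.
\]

\begin{proof}[Proof of Theorem~\ref{T:fat}(b)]
Choose a nonzero $A\in\mp$ with $x\in\exp(\R A)o$. Then $A$ is orthogonal to both $\mk$ and $\mk_x$. It is not fat, so it commutes with some nonzero $X\in\mm$. The projections of $\spn\{X,A\}$ in Lemma~\ref{L:zero} have dimension at most one, so they are abelian.
\end{proof}

From now on all triples are isotropic. The first step of the next proof is taken from~\cite[Proposition 3.2]{KT}.

\begin{lem}\label{L:basis}
If a plane $\ma\subset\mg$ and its projection $\ma^\mk$ are abelian, then $\ma\cap\mk\neq0$. Consequently, each $\ma\in\F_x$ with $\ma\cap\mm\cap\mk_x=0$ has a basis $X,Y$ such that
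\begin{equation}\label{E:basis}
X\in\mm,\qquad Y\in\mk_x,\qquad W:=Y^\mp\neq0,\qquad [X,Y^\mk]=[X,W]=0.
\end{equation}
If there is a fat vector, then $\mm\cap\mk_x=0$ for almost every $x$.
\end{lem}

\begin{proof}
For a basis $X,Y$ of $\ma$, the hypothesis gives $[X^\mp,Y^\mp]^\mk=0$, that is, $Y^\mp\perp[\mk,X^\mp]$. Since $K$ is transitive on spheres in $\mp$, the vectors $X^\mp$ and $Y^\mp$ are dependent. This proves the first claim. Applying it at $o$ and at $x$ gives $X$ and $Y$. We have $W\neq0$ because $Y\notin\mm$, and the two brackets are the components of $[X,Y]$.

Fatness is a Zariski open condition. So almost every $x$ is joined to $o$ by a unique minimal geodesic whose direction $A$ is fat. An element of $\mm\cap\mk_x$ fixes this geodesic, so it commutes with $A$ and must vanish.
\end{proof}

Now let $\Gamma$ be $SO(m)$, $SU(m)$ or $Sp(m)$, acting on $\KK^m$ with $\KK=\R$, $\C$ or $\HH$ respectively, and let $d=\dim_\R\KK$. Scalars act on the right. Let $\Gamma^j$ be the identity component of the subgroup preserving each of the first $j$ coordinate lines. We call $\Gamma=\Gamma^0\supset\Gamma^1\supset\dots\supset\Gamma^{m-1}$ the \emph{standard chain}, and we set
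\[
c(SO(m))=m-2,\qquad c(SU(m))=2m-4,\qquad c(Sp(m))=4m-6.
\]

The \emph{compression} of a matrix to a hyperplane $y^\perp$ is its restriction followed by orthogonal projection. We call it \emph{trivial} if it is zero or, when $\KK=\C$, scalar. A nonzero skew-Hermitian matrix with zero compression to $y^\perp$ has the form
\begin{equation}\label{E:rank2}
Z=vy^*-yv^*.
\end{equation}
Such a matrix has rank at most two, and its range contains $y$.

\begin{lem}\label{L:chain}
Let $\ma$ be a plane in the Lie algebra of $\Gamma$. Let $\Sigma(\ma)$ be the set of $\gamma\in\Gamma$ such that the projection of $\Ad_\gamma\ma$ to the Lie algebra of $\Gamma^j$ is abelian for every $j\geq0$.
\begin{enumerate}
\item[(a)] $\Sigma(\ma)$ has codimension at least $c(\Gamma)$.
\item[(b)] Let $\Gamma=SU(m)$, and let $P\in u(m)$ be diagonal with its last two entries distinct. For nonzero $Z\in su(m)$, every level set of $\gamma\mapsto\lb\Ad_\gamma Z,P\rb$ has positive codimension. For any linear $f:\ma\to\R$, the set of $\gamma\in\Sigma(\ma)$ with $\lb\Ad_\gamma Z,P\rb=f(Z)$ for all $Z\in\ma$ has codimension at least $2m-3$.
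\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $m$. If $\ma$ is not abelian, then $\Sigma(\ma)$ is empty; this covers the groups of rank one. So assume that $\ma$ lies in the standard maximal torus, and fiber $\Gamma$ over $\KP^{m-1}$ by $\gamma\mapsto y=\gamma^{-1}[e_1]$.

By Lemma~\ref{L:basis} for the pair $\Gamma^1\subset\Gamma$, the image of $\Sigma(\ma)$ lies in the set $D$ of points at which some nonzero Killing field in $\ma$ vanishes. A torus action has finitely many isotropy algebras, so $D$ is a finite union of zero sets of nonzero Killing fields. Hence $D$ has codimension at least $2$. This proves (a) for $Sp(2)$. For $\KK=\HH$ and $m\geq3$, the codimension is at least $4$, since the components of a zero set are of the form $\HP^j$ with $j\leq m-2$ or $\CP^j$ with $j\leq m-1$. In all remaining cases, then, $D$ has codimension at least $d$.

Let $D'$ be the set of $y$ for which some nonzero $Z\in\ma$ has trivial compression to $y^\perp$. We claim that $D'$ has codimension at least $c(\Gamma)$. After subtracting a scalar if $\KK=\C$, such a $Z$ has the form \eqref{E:rank2}.
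\begin{itemize}
\item If $\KK=\R$, then $Z$ is a single $2\times2$ block. So $y$ lies on one of finitely many circles.
\item If $\KK=\C$, then $Z$ has at most two nonzero entries. So $y$ lies on a coordinate $\CP^1$.
\item If $\KK=\HH$, then either $y$ is a coordinate line, or $Z$ has exactly two nonzero entries $i\lambda_k,i\lambda_l$. In the latter case the line orthogonal to $y$ in the range of $Z$ is spanned by a vector $e_k+e_lt$ with $\lambda_ki+\lambda_l\bar tit=0$. This forces $t\in\C\cup j\C$, so $y$ lies on one of finitely many surfaces.
\end{itemize}
The claim follows in each case.

For $y\in D\setminus D'$, the compressions of $\ma$ to $y^\perp$ (their traceless parts, if $\KK=\C$) form a plane in the Lie algebra of the corresponding group of size $m-1$. By induction, $\Sigma(\ma)$ meets the fiber over $y$ in codimension at least $c(\Gamma)-d$. This proves (a).

The function in (b) is real analytic and has mean zero. It does not vanish identically, because the orbit of $Z$ spans $su(m)$ and $P$ is not scalar. This gives the first statement of (b).

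For the second, the induction over $D\setminus D'$ is unchanged, since on each fiber the equations have the same form, with $P$ replaced by its lower block. The set $D\cap D'$ has codimension at least $2m-4$. So, by the first statement, it suffices to show that for $y\in D$ some element of $\ma$ has nontrivial compression. Suppose not. A nonzero element of $\ma$ vanishing at $y$ then has $y$ and $y^\perp$ as its eigenspaces, so all of $\ma$ preserves $y$. This puts $\ma$ in the one-dimensional center of the isotropy algebra of $y$, a contradiction.
\end{proof}

Suppose that $K$ has a normal subgroup $\Gamma$ that is locally one of the groups above, and use the chain $K\supset\Gamma^1\supset\dots\supset\Gamma^{m-1}$. We call a plane $\ma\in\F_x$ \emph{degenerate} if its projection to the ideal of $\mk_x$ corresponding to $\Gamma$ is not injective. We call $g\in G$ \emph{bad} if a plane as in Lemma~\ref{L:zero} exists.

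\begin{prop}\label{P:crit}
If $\dim\F_x<c(\Gamma)$ and $\F_x$ contains no degenerate plane, then almost no $g$ with $g^{-1}o=x$ is bad.
\end{prop}

\begin{proof}
Fix one such element $g_0$. The others are $g=\gamma zg_0$, where $\gamma\in\Gamma$ and $z\in K$ centralizes $\Gamma$. For $\ma\in\F_x$, let $\ma'$ be the projection of $\Ad_{g_0}\ma$ to the Lie algebra of $\Gamma$; it is a plane. If $g$ is bad, then $\gamma\in\Sigma(\ma')$ for some $\ma\in\F_x$. By Lemma~\ref{L:chain}, the union of these sets has codimension at least $c(\Gamma)-\dim\F_x>0$.
\end{proof}

We call a triple \emph{good} if, for some chain, the bad elements have measure zero in $G$. The points with a zero-curvature plane form a closed set, so a good triple gives almost-positive curvature. By Fubini's theorem, a triple is good if Proposition~\ref{P:crit} applies to almost every $x$, or if $\F_x$ is empty for almost every $x$. Badness depends only on $\Ad_g$ and the Lie algebras, so we may work with any convenient form of $G$.

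\section{New examples of almost-positive curvature}

We begin with bundles over spheres. Here $G/K$ is one of $SO(n+1)/SO(n)$, $G_2/SU(3)$ and $Spin(7)/G_2$, viewed as a unit sphere. The first proposition recovers results of~\cite{Wi,DN}.

\begin{prop}\label{P:sphere}
A triple over one of these spheres that satisfies (ii) and has a fat vector is good.
\end{prop}

\begin{proof}
Assume that $\mm\cap\mk_x=0$ and $\lb x,o\rb\neq0$, and let $X,Y,W$ be as in \eqref{E:basis}. By (ii), $Y=tX+W$ for some $t$. The field $W$ moves $o$ along a great circle, so it is invertible on the invariant plane $\Pi=\spn\{o,Wo\}$. Also $X$ vanishes on $\Pi$. The $\Pi$-component of $x$ is nonzero, so $Yx\neq0$, a contradiction. Thus $\F_x$ is empty.
\end{proof}

\begin{prop}\label{P:G2}
The triple $so(3)\subset su(3)\subset\mg_2$ has a fat vector and is good.
\end{prop}

\begin{proof}
Here $\mp=\C^3$, and $\mm$ consists of the matrices $iS$ with $S$ real, symmetric and traceless. A nonzero $S$ has rank at least two, so any vector with independent real and imaginary parts is fat. Assume that $\mm\cap\mk_x=0$ and $\lb x,o\rb\neq0$, and take $X,Y,W$ as in \eqref{E:basis}.

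Since $[X,W]=0$, the matrix $S$ is singular, so its eigenvalues are proportional to $(0,1,-1)$. The lines $\R X$ therefore form a $3$-dimensional family. Each such $X$ lies in the first factor of a subalgebra $sp(1)\oplus sp(1)\subset\mg_2$ that acts on $\R^7=\im\HH\oplus\HH$ by $(\xi,q)(a,b)=([q,a],\xi b-bq)$. The centralizer of $X=(\xi,0)$ consists of the elements $(t\xi,q)$.

Write $x=(a,b)$ and $Y=(t\xi,q)$. Then $b\neq0$ because $X\notin\mk_x$, so $Yx=0$ forces $|t\xi|=|q|$. This leaves a $2$-dimensional family of lines $\R Y$. The kernel of each is $3$-dimensional, so $x$ lies on a $2$-sphere. The triples $(\R X,\R Y,x)$ thus form a set of dimension at most $7$. Hence $\dim\F_x\leq1<c(SU(3))$ for almost every $x\in S^6$.

Suppose that $\ma$ contains a nonzero $Z\in\mp_x$. Then $X=sZ+tY$ with $s\neq0$. As $Y$ commutes with $Z$ and fixes $x$, the orbits of $x$ under $X$ and $Z$ coincide and form a great circle. The function $\lb\,\cdot\,,o\rb$ is constant on orbits of $X$, so $\lb x,o\rb=0$, which we excluded. Proposition~\ref{P:crit} applies with $\Gamma=SU(3)$.
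\end{proof}

We turn to bundles over $\KP^n$, where $\KK\in\{\C,\HH\}$. Use the basis $e_0,\dots,e_n$, with $o=[e_0]$, and represent $x$ by the column $(1,\tx)$, where $\tx\in\KK^n$. Write elements of $\mg$ as
\[
Z=\begin{pmatrix}\alpha&-w^*\\ w&C\end{pmatrix}.
\]
For $\KK=\C$ we regard $su(n+1)$ as $u(n+1)$ modulo scalar matrices. The element $\diag(\alpha,C)\in\mk$ commutes with the element of $\mp$ given by $w$ if and only if $Cw=w\alpha$. We have $Z\in\mk_x$ if and only if $Zx=x\lambda$ for some $\lambda\in\im\KK$. With $\Gamma=SU(n)$ or $Sp(n)$, a plane is degenerate if and only if it contains a nonzero element with trivial compression to $x^\perp$.

The two infinite families involve the matrices $Z$ for which
\begin{equation}\label{E:form}
C=\begin{pmatrix}\beta&-b^*\\ b&0\end{pmatrix},\qquad\beta\in\im\KK,\quad b\in\KK^{n-1}.
\end{equation}
Two commuting matrices $C$ of this form are linearly dependent over $\R$, because the normal homogeneous spheres $U(n)/U(n-1)$ and $Sp(n)/Sp(n-1)$ are positively curved. We split $\tx=(x_1,x')$ and $w=(w_1,w')$ to match \eqref{E:form}.

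\begin{lem}\label{L:deg}
Let $n\geq3$, $x_1\neq0$ and $x'\neq0$. Suppose that $Z\neq0$ satisfies \eqref{E:form} and has trivial compression to $x^\perp$. Then the compression is zero, and $Z=vx^*-xv^*$ with $v=(v_0,v_1,0)$. Thus
\[
\alpha=v_0-\bar v_0,\qquad\beta=v_1\bar x_1-x_1\bar v_1,\qquad b=-x'\bar v_1,\qquad w=(v_1-x_1\bar v_0,\,-x'\bar v_0).
\]
Suppose also that $x_1>0$, that $|v_1|=1$, and that $Cw=w\nu$ for some $\nu\in\im\KK$ commuting with $v_0$. Then $v_0,v_1,\nu$ lie in one copy of $\C$. Writing $\nu=i\mu$ and $\beta=2i\sigma$, we have
\begin{equation}\label{E:deg}
\mu(\mu-2\sigma)=|x'|^2,\qquad v_0=\frac{x_1\bar v_1+i\mu}{|\tx|^2},\qquad\alpha=\frac{2i(\mu-\sigma)}{|\tx|^2}.
\end{equation}
\end{lem}

\begin{proof}
Since $n\geq3$, there is a nonzero $\eta\in x^\perp$ orthogonal to $e_0$ and $e_1$, and $\eta^*Z\eta=0$. So the compression is zero, and $Z=vx^*-xv^*$ for some $v=(v_0,v_1,v')$. The zero block in \eqref{E:form} gives $v'\in\R x'$. Subtracting a real multiple of $x$ from $v$ makes $v'=0$.

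The lower rows of $Cw=w\nu$ say that $\bar v_1w_1=\bar v_0\nu$, or equivalently $(x_1\bar v_1+\nu)\bar v_0=1$. Hence $v_1$ lies in the field generated by $v_0$ and $\nu$, and $w_1=i\mu\bar v_0v_1$. The top row says that $(\beta-\nu)w_1=|x'|^2v_1\bar v_0$, which is the first equation of \eqref{E:deg}. Since $\sigma=x_1\im v_1$, it implies $|x_1\bar v_1+i\mu|^2=x_1^2+\mu^2-2\mu\sigma=|\tx|^2$. The other two equations follow.
\end{proof}

\begin{prop}\label{P:KPn}
Let $n\geq3$ and $\kappa\in\R$. Suppose that $\mh^\perp$ consists of the matrices satisfying \eqref{E:form} and $\alpha=\kappa\beta$. Then the triple has a fat vector and is good.
\end{prop}

\begin{proof}
Assume that $x_1\neq0$, $x'\neq0$ and $|\tx|\neq1$. We will discard a few more hypersurfaces as we go.

An element $\diag(\alpha,C)\in\mm$ lies in $\mk_x$ when $C\tx=\tx\alpha$. This gives $b=x'\alpha x_1^{-1}$ and $\beta x_1=x_1\alpha(1-|x'|^2/|x_1|^2)$. A nonzero solution requires $|\kappa|\cdot\big|1-|x'|^2/|x_1|^2\big|=1$. So for almost every $x$ we have $\mm\cap\mk_x=0$, and the direction of $x$ is fat.

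Take $X=\diag(\alpha,C)$, $Y$ and $W$ as in \eqref{E:basis}. Since $C$ determines $X$, condition (ii) holds, and so $Y=tX+W$. If $t=0$, then $Wx=x\lambda$ forces $|\tx|=1$. We may therefore rescale $X$ so that $Y=X+W$. The equation $Yx=x\lambda$ becomes
\begin{equation}\label{E:lin}
w=\tx\lambda-C\tx,\qquad(1-|\tx|^2)\lambda=\alpha-\tx^*C\tx.
\end{equation}
We use \eqref{E:lin} to define $\lambda$ and $w$ as linear functions of $X\in\mm$. Then each plane in $\F_x$ is determined by a line $\R X\subset\mm$ on which the quadratic equation $Cw=w\alpha$ holds.

The lower rows of that equation read $b(w_1+x_1\alpha)=x'\lambda\alpha$. So $X$ lies in one of the subspaces
\[
\mm_1=\{b\in x'\KK\},\qquad\mm_2=\{w_1+x_1\alpha=0\}.
\]
We have $\dim\mm=dn-1$ and $\dim\mm_1=2d-1$. To find the codimension of $\mm_2$, take $\alpha=\beta=0$ and $b=x'\zeta x_1^{-1}$ with $\zeta\in\KK$. Then
\[
w_1=x_1|x'|^2\left(\frac{\bar\zeta}{|x_1|^2}-\frac{\zeta-\bar\zeta}{1-|\tx|^2}\right).
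\]
This takes all values in $\KK$ unless $|x'|^2=1+|x_1|^2$. So for almost every $x$, the subspace $\mm_2$ has codimension $d$.

Each of the two subspaces contains an element with $\alpha=\beta=\lambda=0$ and $b\neq0$. For $\mm_1$ take $b=x'x_1^{-1}$, and for $\mm_2$ take $b\perp x'$. For such an element, $w=-C\tx\neq0$, so $Cw=-C^2\tx\neq0=w\alpha$. The quadratic equation is thus nontrivial on both subspaces, and
\[
\dim\F_x\leq\max\{2d-3,\ dn-d-3\}=dn-d-3<c(\Gamma).
\]

Finally, suppose that a nonzero $Z\in\spn\{X,W\}$ has trivial compression, and apply Lemma~\ref{L:deg} to it. If $v_1=0$, then the $C$-block of $Z$ vanishes. So $Z$ is a multiple of $W$, and $w$ is a real multiple of $\tx$. But then $[X,W]=0$ gives $X\in\mk_x$, which is excluded.

If $v_1\neq0$, we rescale $Z$ and conjugate by a diagonal matrix so that $|v_1|=1$ and $x_1>0$. The entries of $Z$ still satisfy $|\alpha|=|\kappa||\beta|$. Since $[Z^\mk,Z^\mp]=0$, the equations \eqref{E:deg} hold with $\nu=\alpha$. They give $\alpha\neq0$ and $|\tx|^2=2-\beta/\alpha$. Hence $\kappa\neq0$ and $|\tx|^2=2\pm1/\kappa$. So for almost every $x$ there is no degenerate plane, and Proposition~\ref{P:crit} applies.
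\end{proof}

The three projective planes need separate arguments. The next proposition is a form of results in~\cite{AW,Wi}.

\begin{prop}\label{P:CP2}
Let $\mh$ be a line in the diagonal subalgebra $\mt\subset su(3)$. Let $D=i\diag(d_0,d_1,d_2)$ span $\mt\ominus\mh$, with $d_1\geq d_0\geq d_2$, and let $\mk$ be the isotropy algebra of $[e_0]$. Then the triple is good.
\end{prop}

\begin{proof}
Since $d_1\neq d_2$, the space $\mm$ projects injectively to $su(2)$, so (ii) holds. The element of $\mm$ with diagonal part $tD$ and off-diagonal entry $b$ acts on $\mp=\C^2$ with determinant $t^2(d_1-d_0)(d_0-d_2)+|b|^2$. A nonzero element is therefore invertible unless $b=0$ and $d_0\in\{d_1,d_2\}$, say $d_0=d_1$. In that case its kernel is $\C e_1$.

Let $x=(1,x_1,x_2)$ with $x_1x_2\neq0$. Then $\mm\cap\mk_x=0$, and a plane in $\F_x$ must be spanned by $D$ and some $W$ with $w\in\C e_1$. If $tD+W\in\mk_x$, then $(1,x_1,0)$ is an eigenvector of $W$, so $|x_1|=1$. Thus $\F_x$ is empty for almost every $x$.
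\end{proof}

\begin{prop}\label{P:HP2}
For any $3$-dimensional simple subalgebra $\mh'\subset sp(2)$, the triple $sp(1)\oplus\mh'\subset sp(1)\oplus sp(2)\subset sp(3)$ has a fat vector and is good.
\end{prop}

\begin{proof}
Here $\mm=sp(2)\ominus\mh'$. A nonzero singular element of $sp(2)$ is a multiple of $uiu^*$ for a unit vector $u\in\HH^2$. Let $\mathcal X$ be the set of lines spanned by such elements of $\mm$.

If $\mh'=sp(1)\oplus0$, then $u$ spans the second coordinate line, and $\dim\mathcal X=2$. Otherwise $\mh'$ is the diagonal or the irreducible subalgebra, and its nonzero elements are invertible. The condition $uiu^*\perp\mh'$ says that $[u]\in\CP^3$ is a zero of the moment map of $\mh'$. An element of $\mh'$ fixing such a point has eigenvalue zero on $u$, so it vanishes. The moment map is therefore a submersion along its zero set, and $\dim\mathcal X\leq3$. Since $uiu^*\tx=0$ imposes four conditions on $\tx$, almost every $\tx$ is fat.

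For such an $x$, take $X,Y,W$ as in \eqref{E:basis}. We may assume that $X=uiu^*$. With $v$ a unit vector orthogonal to $u$, we then have
\[
w=vc\quad(c\neq0),\qquad Y^\mk=tX+vpv^*,\qquad vpv^*\perp\mh'.
\]
Write $\tx=ux_u+vx_v$, and note that $x_u\neq0$. The equation $Yx=x\lambda$ reads
\[
-\bar cx_v=\lambda,\qquad tix_u=x_u\lambda,\qquad c+px_v=x_v\lambda.
\]
As $c\neq0$, it follows that $x_v$, $\lambda$ and $t$ are nonzero. Scaling $Y$ so that $t=1$, we find
\[
\lambda=x_u^{-1}ix_u,\qquad c=\frac{x_v\lambda}{|x_v|^2},\qquad p=(1-|x_v|^{-2})\,x_v\lambda x_v^{-1}.
\]
So $X$ and $x$ determine the plane. If $\dim\mathcal X=2$, this already gives $\dim\F_x\leq2$.

In the other cases, $vpv^*\perp\mh'$ is a nontrivial linear condition on $p\in\im\HH$. For otherwise $v^*\xi v=0$ for all $\xi\in\mh'$, so that $\mh'v\subset u\HH$. The equation $v^*[\xi,\eta]v=0$ then makes $\xi v$ and $\eta v$ dependent over $\R$ for all $\xi,\eta\in\mh'$, which contradicts invertibility. For fixed $X$, the formula for $p$ covers an open subset of $\im\HH$ as $x$ varies. So the condition confines $x$ to a set of dimension at most $7$. The pairs $(\R X,x)$ thus form a set of dimension at most $10$, and again $\dim\F_x\leq2$ for almost every $x\in\HP^2$.

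Suppose that a nonzero $Z=sX+s'Y$ has the form \eqref{E:rank2} with $y=x$. If $s'=0$, its range is $u\HH$. If $s'\neq0$, then $Z$ is invertible on $\spn\{e_0,v\}$, so this subspace is its range. Neither subspace contains $x$, so there is no degenerate plane. Proposition~\ref{P:crit} applies with $\Gamma=Sp(2)=Spin(5)$ and the standard chain of $SO(5)$, for which $c=3$.
\end{proof}

For $\OP^2=F_4/Spin(9)$ we use the following standard facts. The isotropy representation at any point is the spin representation. On it, an element of $so(9)$ with rotation numbers $(\theta_1,\dots,\theta_4)$ has the sixteen weights $\frac12(\pm\theta_1\pm\dots\pm\theta_4)$. Each nonzero $A\in\mp$ is tangent to a unique projective line. The lines through $o$ correspond equivariantly to unit vectors $N(A)\in\R^9$, and the tangent space of the line is a half-spin representation of $so(N(A)^\perp)$. Each line $\ell\cong S^8$ is the cut locus of a point $o'$. Its stabilizer is the isotropy algebra $\mk_{o'}\cong so(9)$, which acts on $S^8$ in the standard way.

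\begin{prop}\label{P:OP2}
The triple $so(7)\subset so(9)\subset f_4$, with the block embedding of $so(7)$, has a fat vector and is good.
\end{prop}

\begin{proof}
Write $\R^9=\spn\{f_1,f_2\}\oplus\R^7$, so that
\[
\mm=\{f_1\wedge u+f_2\wedge v+cf_1\wedge f_2\mid u,v\in\R^7,\ c\in\R\}.
\]
An element $X\in\mm$ has rotation numbers $(\theta_1,\theta_2,0,0)$, so it is singular on $\mp$ only if $|\theta_1|=|\theta_2|$. A nonzero singular $X$ is thus self-dual on $E=\spn\{f_1,f_2,u,v\}$, suitably oriented. Up to scale, this means that $c=0$ and that $u,v$ are orthonormal. The lines $\R X$ form an $11$-dimensional family.

If $[X,A]=0$, then $X$ fixes $N(A)$, so $N(A)\perp E$. Hence $A$ is fat whenever $N(A)\notin\R^7$. We assume that $x$ is neither $o$ nor in the cut locus of $o$, and that its direction $A$ satisfies $N(A)\notin\R^7$.

Take $X,Y,W$ as in \eqref{E:basis}. The centralizer of $X$ in $so(9)$ is $\R X\oplus\Lambda^2_-E\oplus so(E^\perp)$, and the last summand lies in $\mh$. So $Y=aX+R+W$, where $R$ lies in the $2$-dimensional space $\mm\cap\Lambda^2_-E$ and $W$ lies in the $8$-dimensional kernel of $X$.

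Let $\ell$ be the line tangent to $W$. Since $N(W)\perp E$, the elements $X$, $R$ and $W$ all preserve $\ell$, so they lie in $\mk_{o'}$. By our assumption on $x$, we have $x\notin\ell$ and $x\neq o'$. The half-spin representation $T_o\ell$ splits into two copies of $\HH$. The algebra $\Lambda^2_+E$ acts by quaternion multiplication on the first and trivially on the second, and $\Lambda^2_-E$ does the reverse. The vector $W$ lies in the second. Thus, in a common maximal torus of $\mk_{o'}$ and up to signs, $X$ and $Y$ have rotation numbers
\[
(1,1,0,0)\qquad\text{and}\qquad(a,a,z,\rho),\qquad\rho=\sqrt{z^2+\omega^2},
\]
where $z\geq0$ and $\omega>0$ are the suitably normalized lengths of $R$ and $W$.

Since $Y$ fixes $x$, it annihilates the direction of the unique minimal geodesic from $o'$ to $x$. So one of its spin weights vanishes. Because $\rho>z$, this means $2|a|=\rho\pm z$. The kernel of $Y$ on $T_{o'}\OP^2$ then has dimension $2$ if $z>0$ and dimension $4$ if $z=0$. Given $X$, the lines $\R Y$ form families of dimensions $9$ and $7$ in these two cases. The triples $(\R X,\R Y,x)$ therefore form a set of dimension at most
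\[
\max\{11+9+2,\ 11+7+4\}=22.
\]
Hence $\dim\F_x\leq6<c(SO(9))$ for almost every $x\in\OP^2$.

Suppose that a nonzero $Z=sX+tY$ lies in $\mp_x$. Then $Z$ is conjugate in $F_4$ to a multiple of $W$, which has rotation numbers $(0,0,0,\omega)$. So $Z$ is a multiple of a short root, that is, of a vector $(\pm1,0,0,0)$ up to permutation or of $\frac12(\pm1,\pm1,\pm1,\pm1)$. But its rotation numbers are $(s+ta,s+ta,tz,t\rho)$ with $\rho>z$. This forces $s+ta=0$ and $z=0$, so $Z=tW$. The orbit $Kx$ is a hypersurface, so $\mp\cap\mp_x=\R A$. Thus $W$ is a multiple of $A$, contradicting $x\notin\ell$. Proposition~\ref{P:crit} applies with $\Gamma=Spin(9)$.
\end{proof}

For the last triple we control only a neighborhood of $o$.

\begin{prop}\label{P:SU4}
The triple $so(3)\oplus u(1)\subset u(3)\subset su(4)$ has a fat vector. For the chain given by $\Gamma=SU(3)$, almost no $g$ with $|\tx|^2<1/3$ is bad.
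\end{prop}

\begin{proof}
As in Proposition~\ref{P:G2}, $\mm$ consists of the matrices $\diag(0,iS)$ with $S$ real, symmetric and traceless. We assume that the real and imaginary parts of $\tx$ are independent, so that $\tx$ is fat and $\mm\cap\mk_x=0$.

Take $X,Y,W$ as in \eqref{E:basis}. In a suitable orthonormal basis $f_1,f_2,f_3$ of $\R^3$, we have $X=i\diag(0,0,1,-1)$, $Y^\mk=i\diag(0,s_1,s_2,s_3)$ with $s_1+s_2+s_3=0$, and $w=cf_1\neq0$. Write $\tx=(x_1,x_2,x_3)$ in this basis. The equation $Yx=i\mu x$ reads
\[
-\bar cx_1=i\mu,\qquad c=i(\mu-s_1)x_1,\qquad s_2x_2=\mu x_2,\qquad s_3x_3=\mu x_3.
\]
So $x_1\neq0$ and $\mu=(\mu-s_1)|x_1|^2\neq0$. Scale $Y$ so that $\mu=1$, and put $r=|x_1|^{-2}>3$. Then $s_1=1-r<-2$, so $s_2$ and $s_3$ are not both $1$. Hence $x_2x_3=0$, say $x_3=0$. Then $x_2\neq0$, $s_2=1$ and $s_3=r-2$. The vector $f_3$ is determined by $x$ up to sign, and $f_1$ then determines the plane. So $\dim\F_x\leq1<c(SU(3))$.

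Consider three unit vectors in $x^\perp$: one in $\spn\{e_0,f_1\}$, the vector $f_3$, and one in $\spn\{e_0+x_1f_1,f_2\}$. The corresponding diagonal entries of $Y$ are $i(-r,r-2,1)$, and those of $X$ are $i(0,-1,\theta)$ with $\theta>0$. If $sX+tY$ has scalar compression, then $s=t(2r-2)$ and $s\theta=-t(r+1)$, so $s=t=0$. Proposition~\ref{P:crit} applies.
\end{proof}

\section{The classification of isotropic triples with a fat vector}

We call the triples of Section 4 \emph{models}. We also count as models the triples with no abelian plane in $\mh^\perp$, which are trivially good. Recall from Berger's classification (see~\cite{Be} and~\cite[Table 1]{KT}) that this happens for $su(n)\subset su(n+1)$, for $sp(n)\subset sp(n+1)$, and for $sp(2)\oplus u(1)\subset su(5)$.

\begin{lem}\label{L:list}
Let $\mh\subset\mk\subset\mg$ be an isotropic triple with a fat vector, such that $\mk$ contains no nonzero ideal of $\mg$. Then there is a model $\mh_0\subset\mk_0\subset\mg$ such that $\mh_0\subset\mh$ and $\mk_0$ contains the normalizer of $\mh$ in $\mk$. The model of Proposition~\ref{P:SU4} is needed only for that triple itself.
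\end{lem}

\begin{proof}
If $A$ is fat, then $X\mapsto[X,A]$ embeds $\mm$ in $\mp\ominus\R A$. So
\begin{equation}\label{E:codim}
\dim\mm\leq\dim\mp-1.
\end{equation}
An isotropic triple satisfies (i), by the proof of Lemma~\ref{L:basis}. By Berger's classification, $G/K$ is locally one of the spheres in Proposition~\ref{P:sphere}, or $\CP^n$ or $\HP^n$ with $n\geq2$, or $\OP^2$, with its usual presentation. In each case we read off the subalgebras satisfying \eqref{E:codim} from Dynkin's lists of maximal subalgebras~\cite{Dy}. We take $\mk_0=\mk$ unless we say otherwise.

\smallskip
\emph{Spheres.} The possible pairs $\mh\subset\mk$ are
\[
so(n-1)\subset so(n),\quad spin(7)\subset so(8),\quad su(2),u(2)\subset so(4),
\]
\[
su(3)\subset\mg_2,\qquad su(2),u(2),so(3)\subset su(3).
\]
The last is treated in Proposition~\ref{P:G2}. The others satisfy (ii), so Proposition~\ref{P:sphere} applies.

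\smallskip
\emph{Complex projective spaces.} Here $\mh$ has codimension at most $2n-1$ in $u(n)$. If it projects onto $su(n)$, then it contains $su(n)$, and we take $\mh_0=su(n)$. Otherwise its projection lies in $s(u(1)\oplus u(n-1))$, or in $so(3)\subset su(3)$, or in $sp(2)\subset su(4)$.

The second possibility gives exactly the triple of Proposition~\ref{P:SU4}. The third gives $\mh=sp(2)\oplus u(1)$, which is a model, or $\mh=sp(2)$. The latter has no fat vector: $\mm$ contains, modulo scalars, $i$ times the projection onto any quaternionic line in $\C^4=\HH^2$, and every vector is in the kernel of one of these.

In the first possibility, $\mh$ contains the sum $\mh_0$ of $su(n-1)$ and a line in the center of $u(1)\oplus u(n-1)$.

For $n\geq3$, the space $\mh_0^\perp$ consists of the matrices \eqref{E:form} with $(\alpha,\beta)$ on a fixed line. If $\beta\neq0$ on this line, we use Proposition~\ref{P:KPn}. Otherwise we interchange $e_0$ and $e_1$, so that $\mk_0$ is the isotropy algebra of $[e_1]$. This is allowed because the normalizer of $\mh$ in $\mk$ lies in $u(1)\oplus u(n-1)$.

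For $n=2$, we permute the coordinates as required in Proposition~\ref{P:CP2}. The normalizer of $\mh$ in $\mg$ is $\mt$, unless $\mh$ is spanned by a permutation of $i\diag(-2,1,1)$. In that case the normalizer is exactly $\mk_0$.

\smallskip
\emph{Quaternionic projective spaces.} Here $\mh$ has codimension at most $4n-1$ in $sp(1)\oplus sp(n)$. If it projects onto $sp(n)$, then it contains $sp(n)$, and we take $\mh_0=sp(n)$. Assume that it does not.

For $n\geq3$, $\mh$ has codimension at most $3$ in $sp(1)\oplus sp(1)\oplus sp(n-1)$. So it contains $sp(n-1)$, together with the first $sp(1)$, the diagonal $sp(1)$, or the second $sp(1)$. The first two cases are Proposition~\ref{P:KPn} with $\kappa=0$ and $\kappa=-1$. The third reduces to the first by interchanging $e_0$ and $e_1$, which is allowed for the same reason as before.

For $n=2$, $\mh$ has dimension at least $6$ and lies in $sp(1)\oplus so(3)_{\max}$, in $sp(1)\oplus u(2)$, or in $sp(1)\oplus sp(1)\oplus sp(1)$. It therefore has at least two simple ideals of dimension $3$, and one of them is the $sp(1)$ acting on a coordinate line. Let $\mk_0$ be the isotropy algebra of that line. It contains the normalizer of $\mh$, and we use Proposition~\ref{P:HP2}.

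\smallskip
\emph{The Cayley plane.} Here $\mh$ has codimension at most $15$ in $so(9)$, so it is $so(7)$, $so(7)\oplus so(2)$, $so(8)$ or $spin(7)$. The first three contain the block $so(7)$ of Proposition~\ref{P:OP2}. The subalgebra $spin(7)\subset so(8)$ is its own normalizer in $so(9)$. By triality, it is the block $so(7)$ in one of the other two copies of $so(9)$ in $f_4$ that contain $so(8)$. We take that copy as $\mk_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fat}(a) and Corollary~\ref{C:new}]
Let $\mj$ be the largest ideal of $\mg$ contained in $\mk$. Write $\mg=\mg'\oplus\mj$ and $\mk=\mk'\oplus\mj$. Let $\pi:\mg\to\mg'$ be the projection, and put $\mh'=\mh\cap\mg'$.

Since $\mj$ commutes with $\mp$ and there is a fat vector, we have $\mh^\perp\cap\mj=0$. So $\pi$ maps $\mh^\perp$ isomorphically onto $\mg'\ominus\mh'$, and the triple $\mh'\subset\mk'\subset\mg'$ has a fat vector. Let $\mh_0\subset\mk_0\subset\mg'$ be the model given by Lemma~\ref{L:list}. As $\pi(\mh)$ normalizes $\mh'$, it lies in $\mk_0$. Hence $H$ lies in the connected subgroup $K_0$ with Lie algebra $\mk_0\oplus\mj$.

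Give $G/H$ the chain metric defined by $K_0$ and the chain used for the model. Suppose that $\ma$ is a plane as in Lemma~\ref{L:zero} at $g$. Then $\pi(\ma)\subset\mh_0^\perp$ is such a plane for the model, at the element that induces the same automorphism of $\mg'$. So if the model is good, then $G/H$ has almost-positive curvature.

For the remaining model, Proposition~\ref{P:SU4} gives quasi-positive curvature. In this case $\mh'$ is its own normalizer in $\mk'$, so $\pi(\mh)=\mh'$. Together with $\mh^\perp\cap\mj=0$, this gives $\mh=\mh'\oplus\mj$. Thus $\mj$ is a common ideal of the triple, as claimed.

Enlarging $\mh$ inside $\mk$ preserves fat vectors. So the four triples of Corollary~\ref{C:new} have fat vectors, by Propositions~\ref{P:G2}, \ref{P:HP2}, \ref{P:OP2} and~\ref{P:SU4} respectively, and the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pos}]
By~\cite[Theorem 5.1]{KT}, up to a common ideal, a positive triple is of one of three kinds. It has no abelian plane in $\mh^\perp$, or it is one of the explicit triples in~\cite[Section 2 and Theorem 1.3]{KT}, or it is derived from one of these by~\cite[Lemma 4.4]{KT}. The explicit triples are all isotropic. The construction in that lemma adds the same ideal to $\mk$ and $\mg$, and the new $\mh^\perp$ projects injectively to the old one. So every positive triple either has no abelian plane in $\mh^\perp$ or is isotropic.

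In the first case the normal homogeneous metric is positively curved. In the second case there is a fat vector by~\cite[Lemma 5.2]{KT}, and Theorem~\ref{T:fat} applies. Its exceptional triple is not positive, since $SU(3)/SO(3)$ has rank two.
\end{proof}

\section{Bazaikin spaces and generalized Eschenburg spaces}

A \emph{Bazaikin space} is the quotient of $SU(5)$ by an effectively free action
\[
g\mapsto\diag(z^{q_0},\dots,z^{q_4})\,g\,\diag(z^{q_0+\dots+q_4},A)^{-1},\qquad z\in U(1),\ A\in Sp(2),
\]
with the $q_j$ odd. A \emph{generalized Eschenburg space}, of dimension $4n-1$, is the quotient of $U(n+1)$ by an action
\[
g\mapsto\diag(z^{p_0},\dots,z^{p_n})\,g\,\diag(z^{q_0},z^{q_1},A)^{-1},\qquad z\in U(1),\ A\in U(n-1),
\]
with $\gcd(p_i-q_0,p_j-q_1)=1$ for all $i\neq j$. In both cases, permuting the weights on the left does not change the manifold.

If the weights on the left are all equal, the space is homogeneous. In the first family it is Berger's positively curved space $B^{13}$. In the second, for $n\geq3$, it is covered by Proposition~\ref{P:KPn} and Theorem~\ref{T:fat}, after interchanging $q_0$ and $q_1$ if necessary. So we may assume that \emph{the last two weights on the left are distinct}.

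We take $H=Sp(2)$ or $U(n-1)$, and let $K$ be the stabilizer of $o\in\CP^n$, with $n=4$ in the first case. We use the standard chain of $\Gamma=SU(n)$. The circle acts isometrically, since diagonal matrices normalize the chain.

Fix $x$, and write $g=\gamma zg_0$ as in Proposition~\ref{P:crit}. For each $Z$, equation \eqref{E:hor} takes the form
\[
\lb\Ad_\gamma Z',P'\rb=f(Z).
\]
Here $Z'$ is the $su(n)$-component of $\Ad_{g_0}Z$, the matrix $P'$ is the lower block of $P$, and $f$ is linear and independent of $\gamma$ and $z$. By Lemma~\ref{L:chain}(b), each of the following classes of planes in $\F_x$ yields zero curvature for almost no $\gamma$:
\begin{enumerate}
\item[(A)] the planes containing one given vector with nontrivial compression to $x^\perp$;
\item[(B)] a family of nondegenerate planes of dimension at most $2n-4$.
\end{enumerate}
It is therefore enough to show, for almost every $x$, that the planes of $\F_x$ that can satisfy \eqref{E:hor} fall into finitely many such classes.

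\begin{proof}[Proof of Theorem~\ref{T:biq} for Bazaikin spaces]
For a quaternionic line $\ell\subset\HH^2=\C^4$, let $\Pi_\ell$ be the orthogonal projection onto $\ell$. Modulo scalars, $\mm$ consists of the matrices $\diag(0,is\Pi_\ell+it\Pi_{\ell^\perp})$ with $s,t\in\R$.

Let $\tx\neq0$. Then $\mm\cap\mk_x$ is spanned by $i\Pi_\ell$ with $\ell=(\tx\HH)^\perp$, and the compression of this element has eigenvalues $i,i,0,0$. So the planes containing it form a class of type (A).

Any other plane in $\F_x$ has a basis as in \eqref{E:basis}. Then $X$ is singular on $\mp$, so we may assume that $X=i\Pi_\ell$ for some $\ell$. It follows that $w\in\ell^\perp$ and $Y^\mk=is\Pi_\ell+it\Pi_{\ell^\perp}$. Split $\tx=x_\ell+x_\perp$ accordingly, and note that $x_\ell\neq0$ because $X\notin\mk_x$. The equation $Yx=x\lambda$ gives
\[
\lambda=is,\qquad w=i(s-t)x_\perp,\qquad s=(s-t)|x_\perp|^2.
\]
Since $w\neq0$, we have $s\neq0$, and $\ell$ determines $Y$ up to scale. These planes therefore form a family of dimension at most $\dim\HP^1=4=2n-4$.

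The three vectors $x_\perp j$, $\ x_\perp-|x_\perp|^2e_0$ and $x_\ell j$ lie in $x^\perp$. They are eigenvectors of $X$ with eigenvalues $0,0,i$, and of $Y$ with eigenvalues $it$, $i(t-s)$, $is$. If a combination of $X$ and $Y$ has scalar compression, the first two vectors show that the coefficient of $Y$ vanishes. The third then shows that the coefficient of $X$ vanishes. So the family is of type (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:biq} for generalized Eschenburg spaces]
Let $n\geq3$. If $q_0=q_1$, then at most one $p_j$ equals $q_0$. Since there are at least four weights, we can order them so that
\[
p_{n-1}\neq p_n\qquad\text{and}\qquad(p_0-q_0,\,p_0-q_1)\neq(0,0).
\]
The space $\mh^\perp$ consists of all matrices satisfying \eqref{E:form}, with no relation between $\alpha$ and $\beta$. Assume that $x_1\neq0$ and $x'\neq0$.

The equation $C\tx=\tx\alpha$ determines $C$ from $\alpha$, so $\mm\cap\mk_x$ is a line. Its generator is nonzero, so it has nontrivial compression unless it is a multiple of $ixx^*$, by the first assertion of Lemma~\ref{L:deg}. But $ixx^*\notin\mh^\perp$. Thus the planes containing this line form a class of type (A). For the same reason, every nonzero element of $\mk_x\cap\mh^\perp$ has nontrivial compression.

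Any other plane $\ma\in\F_x$ has a basis $X=\diag(\alpha,C)$, $Y$ as in \eqref{E:basis}, with $Cw=w\alpha$. Here $C\neq0$, since $w\neq0$. The lower block of $Y$ commutes with $C$, so it is a multiple of $C$. If it were zero, then $Yx=x\lambda$ would give $w=\tx\lambda$, and hence $X\in\mk_x$. So we may take it to be $C$. Then
\[
w=(\lambda-C)\tx,\qquad(C-\alpha)(C-\lambda)\tx=0.
\]
The vector $\tx$ is not an eigenvector of $C$, for otherwise $w\in\C\tx$ and again $X\in\mk_x$. So $\alpha$ and $\lambda$ are distinct eigenvalues of $C$, and $\tx$ lies in the sum of the two eigenspaces. The data $C,\alpha,\lambda$ determine $X$ and $Y$. Thus each line $\R C\in\RP^{2n-2}$ gives finitely many planes.

The lines with $b\in\C x'$ form an $\RP^2$. For any other line, $C$ has two distinct nonzero eigenvalues and $\tx$ is not in its range. So $\tx$ is orthogonal to one of the two corresponding eigenlines, which is a condition of codimension two on $\tx$. For almost every $x$, these planes therefore form a family of dimension at most $\max\{2,2n-4\}=2n-4$. The nondegenerate ones form a class of type (B).

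Suppose finally that $\ma$ is degenerate, and let $Z=vx^*-xv^*\in\ma$ be as in Lemma~\ref{L:deg}. Its blocks $C_Z$ and $w_Z$ are real multiples of $C$ and $w$. If $v_1=0$, then $w\in\C\tx$, which we have excluded. So $v_1\neq0$, both blocks are nonzero, and $w_Z$ is an eigenvector of $C_Z$. In particular $Z$ determines $X$ up to scale, and hence determines $\ma$.

We may assume that $|v_1|=1$ and, after conjugating by a diagonal matrix, that $x_1>0$. Then \eqref{E:deg} holds for the entries $\alpha_Z$ and $\beta_Z=2i\sigma$ of $Z$. The only diagonal entry of $\Ad_gZ$ that can be nonzero is the first, and it equals $x^*Zx/|x|^2=\alpha_Z+\beta_Z$. So equation \eqref{E:hor} for $Z$ says that
\[
(p_0-q_0)\alpha_Z+(p_0-q_1)\beta_Z=0.
\]
By \eqref{E:deg} we have $(\mu-\sigma)^2=|x'|^2+\sigma^2$, and squaring gives
\[
(p_0-q_0)^2(|x'|^2+\sigma^2)=(p_0-q_1)^2|\tx|^4\sigma^2.
\]
By our ordering of the weights, this equation has finitely many solutions $\sigma$. Each solution allows finitely many values of $v_1$ and $\mu$, and these determine $v_0$. So only finitely many degenerate planes can satisfy \eqref{E:hor}. Each of them contains a vector $Y$ with nontrivial compression, and so belongs to a class of type (A).
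\end{proof}

\end{document}
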